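# Tight Coreset Bounds for Clustering Curves via Sliding Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $(k,\ell)$-median problem, in which polygonal curves with $m$ vertices in $\mathbb R^d$ are clustered under the continuous Fréchet distance around $k$ curves with $\ell$ vertices, and ask how small an $\varepsilon$-coreset can be. The known bounds for doubling spaces do not apply, because the space of centres has unbounded doubling dimension. We confine this defect to one real parameter per vertex and treat these parameters separately. This yields coresets of size $\tilde O\big(k\ell\varepsilon^{-2}(\log m+\min\{d,1/\varepsilon\})\big)$, where $\tilde O$ hides factors polylogarithmic in $k$, $\ell$ and $1/\varepsilon$. We also prove two lower bounds. For $m$ at least a fixed polynomial in $k$, $\ell$ and $1/\varepsilon$, they show that the optimal size is $\Theta(k\ell\varepsilon^{-2}\log m)$ in every fixed dimension, and $\tilde\Theta(k\ell\varepsilon^{-2}(\log m+1/\varepsilon))$ when $k$ and $d$ are large. In particular, unlike for the discrete Fréchet distance, the size must grow with $m$ already for curves on the line.

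## 1 Introduction

Given a set $P$ of points, a coreset is a small weighted subset on which every clustering has nearly the same cost as on $P$. Coresets are a standard tool for clustering large, streamed or distributed data, and their size has been studied since the work of Har-Peled and Mazumdar [18].

For $k$-median, the optimal size is known up to logarithmic factors in several settings. In a space of doubling dimension $D$, where every ball can be covered by $2^D$ balls of half the radius, it is $\tilde\Theta(kD\varepsilon^{-2})$ in the worst case [13, 14]. In high-dimensional Euclidean space it is $\tilde\Theta(k\varepsilon^{-3})$ for large $k$ [13, 19].

We study polygonal curves under the Fréchet distance, the usual model for trajectories and time series. Even curves of constant complexity on the line form a space of unbounded doubling dimension [17]. Conradi, Driemel and Kolbe [15] showed that the obstruction is narrow: once the edge lengths are fixed, a Fréchet ball can be covered by few smaller balls. They used this for nearest neighbour search. Our aim is to use the same separation to determine the optimal coreset size.

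### 1.1 Basic definitions

**Definition 1 (polygonal curve).** A curve with vertices $v_1,\dots,v_m\in\mathbb R^d$ is the map $[1,m]\to\mathbb R^d$ that interpolates them linearly. We write $\mathbb X^{d,m}$ for the set of these curves. Vertices may be repeated, so $\mathbb X^{d,m}$ includes the curves with fewer vertices.

**Definition 2 (Fréchet distance).** A *matching* of curves $p$ and $c$ is a pair $(f,g)$ of continuous non-decreasing surjections from $[0,1]$ onto their domains. The Fréchet distance is
$$\mathrm d_{\mathcal F}(p,c)=\min_{(f,g)}\ \max_{\tau\in[0,1]}\|p(f(\tau))-c(g(\tau))\|.$$

For polygonal curves the minimum is attained, and $\mathrm d_{\mathcal F}$ is a pseudometric [2].

**Observation 3.** Every point of $p$ is within distance $\mathrm d_{\mathcal F}(p,c)$ of some point of $c$. Moving each vertex of a curve by at most $\eta$ moves the curve by at most $\eta$ in Fréchet distance.

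**Problem definition (coreset for $(k,\ell)$-median).** Let $P\subset\mathbb X^{d,m}$ be finite. A *solution* is a non-empty set $C\subset\mathbb X^{d,\ell}$ of at most $k$ *centres*. Put $\mathrm d_{\mathcal F}(p,C)=\min_{c\in C}\mathrm d_{\mathcal F}(p,c)$ and $\operatorname{cost}(P,C)=\sum_{p\in P}\mathrm d_{\mathcal F}(p,C)$. A set $\Omega\subseteq P$ with real weights $w$ is an *$\varepsilon$-coreset* if every solution $C$ satisfies
$$\Big|\sum_{p\in\Omega}w(p)\,\mathrm d_{\mathcal F}(p,C)-\operatorname{cost}(P,C)\Big|\le\varepsilon\operatorname{cost}(P,C).$$

Throughout, $2\le\ell\le m$ and $0<\varepsilon\le 1/2$, logarithms are to base two, and hidden constants do not depend on $d$.

### 1.2 State of the art

Driemel, Krivošija and Sohler [17] introduced the $(k,\ell)$-median problem. Buchin and Rohde [9] gave the first coresets for it, with a size that grows with $\log|P|$. Braverman et al. [7] removed this dependence and obtained size $\tilde O(k^3d\ell\varepsilon^{-3}\log m)$.

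Cohen-Addad, Draganov, Russo, Saulpic and Schwiegelshohn [12] improved this to $\tilde O(kd\ell\varepsilon^{-2}\log m)$. Their analysis rests on the bound $O(d\ell\log(\ell m))$ for the VC dimension of Fréchet balls [8, 11], which is where the product $d\log m$ comes from. Recently, Munteanu, Russo, Saulpic and Schwiegelshohn [22] developed terminal embeddings for curves and used them to improve the coresets in high dimension.

For time series under the *discrete* Fréchet distance, Driemel, Höckendorff, Psarros and Sohler [16] constructed coresets whose size depends on neither $|P|$ nor $m$. This raises the question of whether the factor $\log m$ can be removed in the continuous case too. We know of no earlier lower bound for Fréchet coresets that grows with $m$ or with $\ell$.

### 1.3 Our contribution

In our upper bound, the cost of the dimension is added to $\log m$ instead of multiplying it, and it never exceeds $\tilde O(1/\varepsilon)$ (Section 5).

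**Theorem 4.** Every finite $P\subset\mathbb X^{d,m}$ has an $\varepsilon$-coreset with positive weights of size
$$O\Big(\frac{k\ell}{\varepsilon^2}\cdot\min\Big\{\log(km)+d\log\frac1\varepsilon,\ \ \Big(\log m+\frac{\log(k\ell)}{\varepsilon}\Big)\log^2\frac1\varepsilon\Big\}\Big).$$
Given a constant-factor approximate solution, importance sampling produces such a coreset with probability at least $9/10$.

A suitable approximate solution can be computed in polynomial time [9]. The following lower bounds hold even if negative weights are allowed (Section 4).

**Theorem 5.** There is a constant $c_0$ such that for all $k\ge1$, $\ell\ge4$, $\varepsilon\le 1/33$ and $m\ge c_0\ell/\varepsilon^2$, there is a set $P\subset\mathbb X^{1,m}$ for which every $\varepsilon$-coreset has size $\Omega\big(k\ell\varepsilon^{-2}\log(m\varepsilon^2/\ell)\big)$.

**Theorem 6.** For all $\ell\ge2$, $\varepsilon\le1/120$ and $k,d\ge\varepsilon^{-3}$, there is a set $P\subset\mathbb X^{d,\ell}$ for which every $\varepsilon$-coreset has size $\Omega(k\ell\varepsilon^{-3})$.

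Together these determine the worst-case size of a smallest coreset in both low and high dimension.

**Corollary 7.** Let $\ell\ge4$, let $\varepsilon$ be below a suitable absolute constant, and let $m\ge(\ell/\varepsilon)^3$.

1. If $d$ is fixed and $m\ge k$, the optimal size is $\Theta(k\ell\varepsilon^{-2}\log m)$.
2. If $k,d\ge\varepsilon^{-3}$, the optimal size is $k\ell\varepsilon^{-2}(\log m+1/\varepsilon)$, up to a factor $O(\log(k\ell)\log^2(1/\varepsilon))$.

### 1.4 Technical overview

The starting point is the result of [15] that curves with $\ell$ vertices, whose edge lengths are integers at most $\mu$, form a space of doubling dimension $O(\ell(d+\log(\ell\mu)))$. One parameter per edge accounts for $\log\mu$, and the remaining freedom behaves like a Euclidean ball. We cannot round these parameters, since $\mu$ depends on the spread of the input.

In Section 2 we instead describe each vertex of a centre by a *position* on an input edge and a short *offset*. We leave the positions unrounded and count the ways in which they can influence the distances to a sample. There is only one position per vertex, so this count does not involve $d$. In Section 3 we round the offsets. In high dimension we use two precisions: a fine one against the few edges of an approximate solution, and a rough one against the many edges of the input. This is what separates $\log m$ from $1/\varepsilon$. Section 4 proves the lower bounds, Section 5 turns the counting bound into a coreset, and Section 6 treats the discrete Fréchet distance.

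## 2 Curve spaces

Let $B_\Delta\subset\mathbb R^d$ be the closed ball of radius $\Delta$ around the origin.

**Definition 8 (frame).** A *frame* is a tuple $F=(e_1,\dots,e_\ell)$ of segments $e_b:[0,1]\to\mathbb R^d$. For a *position* $\lambda\in[0,1]^\ell$ and an *offset* $u\in(\mathbb R^d)^\ell$, let $F(\lambda,u)$ be the curve with vertices $e_b(\lambda_b)+u_b$ for $b=1,\dots,\ell$.

**Observation 9.** If $c\in\mathbb X^{d,\ell}$ and $\mathrm d_{\mathcal F}(p,c)\le\Delta$, then $c=F(\lambda,u)$ for a frame $F$ of edges of $p$, a position $\lambda$ and an offset $u\in B_\Delta^\ell$.

For fixed $\lambda$, the curves $F(\lambda,u)$ can be covered as efficiently as a ball in a space of doubling dimension $O(d\ell)$. For fixed $u$, the vertices slide along segments of arbitrary length. Cheng and Huang [10] also restrict vertices to segments parallel to input edges, in their work on simplification. To control the sliding we use the usual predicates for the Fréchet distance.

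**Lemma 10 ([1, 2]).** Whether $\mathrm d_{\mathcal F}(p,c)\le\theta$ is determined by the truth values of the following predicates.

1. The first vertices of $p$ and $c$ are within distance $\theta$.
2. The last vertices of $p$ and $c$ are within distance $\theta$.
3. For an edge $e$ of one curve and two possibly equal vertices $v,v'$ of the other: there are $0\le\mu\le\mu'\le1$ with $\|e(\mu)-v\|\le\theta$ and $\|e(\mu')-v'\|\le\theta$.

Indeed, the free space in each cell of the free space diagram is convex. A monotone sequence of cells therefore carries a monotone path exactly if the endpoints are free and the boundary crossings can be chosen in order within each row and column. For intervals, the latter is a condition on pairs.

**Lemma 11.** Fix a frame $F$, an offset $u$, curves $p_1,\dots,p_N\in\mathbb X^{d,m}$ and thresholds $\theta_1,\dots,\theta_N$. As $\lambda$ varies, the set $\{i:\mathrm d_{\mathcal F}(p_i,F(\lambda,u))\le\theta_i\}$ takes at most $(Nm)^{O(\ell)}$ values.

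*Proof.* We follow the algebraic method of [8, 11], with $\ell$ variables in place of $d\ell$. Lemma 10 gives $O(Nm^3)$ predicates, and each involves at most two coordinates of $\lambda$. After expanding the squared norms, each is a formula of fixed shape with at most two quantified variables and polynomials of degree at most four. The dimension $d$ affects only the coefficients.

By quantifier elimination [4], each predicate is determined by the signs of $O(1)$ polynomials in $\lambda$ of degree $O(1)$. Finally, $N'$ polynomials of constant degree in $\ell$ variables realize at most $O(N')^\ell$ sign vectors [4]. ∎

## 3 Bounding the number of distance profiles

In this section we fix curves $p_1,\dots,p_s\in\mathbb X^{d,m}$, a solution $A$, and curves $a_i\in A$ with $r_i:=\mathrm d_{\mathcal F}(p_i,a_i)>0$. We also fix $T\ge1$ and $0<\alpha\le1$.

**Definition 12 (profile).** The *profile* of $c\in\mathbb X^{d,\ell}$ is the vector with entries $\varphi_c(i)=\min\{\mathrm d_{\mathcal F}(p_i,c),\,Tr_i\}$.

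The space of centres has no small covers, but the space of profiles does. Put
$$H(\alpha,T)=\log\frac{smT}{\alpha}+\min\Big\{d\log\frac{2T}{\alpha},\ \frac{T^2\log(k\ell)+\log(sm)}{\alpha^2}\Big\}.$$

**Theorem 13.** The set $\mathbb X^{d,\ell}$ can be partitioned into $2^{O(\ell H(\alpha,T))}$ classes such that any two curves $c,c'$ in one class satisfy $|\varphi_c(i)-\varphi_{c'}(i)|\le\alpha r_i$ for all $i$.

### 3.1 Properties of the Euclidean space

By comparing volumes, for $0<\gamma\le1$ there are at most $(3/\gamma)^d$ points of $B_\Delta$ such that every point of $B_\Delta$ is within $\gamma\Delta$ of one of them. The dimension-free substitute is the following form of the perceptron argument (see [23]).

**Lemma 14.** Let $N$ linear subspaces of $\mathbb R^d$ of dimension at most five be given, and let $0<\gamma\le1$. Then $B_\Delta$ can be partitioned into $2^{O(\gamma^{-2}\log(2N))}$ classes such that $|\langle u-u',z\rangle|\le\gamma\Delta\|z\|$ whenever $u,u'$ lie in one class and $z$ lies in one of the subspaces.

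*Proof.* Scale so that $\Delta=1$, and put $\theta=\gamma/5$. Let $V$ consist of an orthonormal basis of each subspace and the negatives of these vectors. Given $u$, start with $y=0$. While some $v\in V$ has $\langle u-y,v\rangle>\theta$, add $\theta v$ to $y$.

Each step decreases $\|u-y\|^2$ by more than $\theta^2$, so there are at most $\theta^{-2}$ steps and at most $(10N+1)^{1/\theta^2}$ outcomes. Classify $u$ by its outcome. Two vectors in one class satisfy $|\langle u-u',v\rangle|\le2\theta$ for all $v\in V$. Hence $|\langle u-u',z\rangle|\le2\sqrt5\,\theta\|z\|\le\gamma\|z\|$. ∎

### 3.2 Rounding the offsets

The next lemma rounds an offset for all positions at once.

**Lemma 15.** Let $F$ be a frame and $\Delta>0$. There is a set $U\subset B_\Delta^\ell$ of size $2^{O(\ell H(\alpha,T))}$ such that for every $u\in B_\Delta^\ell$ some $u'\in U$ has the following property. For any position $\lambda$, put $c=F(\lambda,u)$ and $c'=F(\lambda,u')$. Then $|\varphi_c(i)-\varphi_{c'}(i)|\le24\alpha r_i$ for every $i$ with
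$$\Delta\le2Tr_i\qquad\text{and}\qquad\Delta\le\max\{\alpha r_i,\ 2\,\mathrm d_{\mathcal F}(p_i,c)\}.\tag{1}$$

*Proof.* We give one construction for each term of the minimum in $H$.

For the first, round each $u_b$ to within $\alpha\Delta/T$. This needs at most $(3T/\alpha)^{d\ell}$ offsets. By Observation 3 and (1), it changes $\varphi_c(i)$ by at most $\alpha\Delta/T\le2\alpha r_i$.

For the second, define two families of subspaces.

- For each $i$, each edge of $p_i$ and each edge of $a_i$, take the span of the differences of their four endpoints. These are at most $sm\ell$ *input subspaces*, of dimension at most three.
- For each edge $f$ of a curve of $A$ and each $b<\ell$, take the span of the differences of the six endpoints of $f$, $e_b$ and $e_{b+1}$. These are at most $k\ell^2$ *anchor subspaces*, of dimension at most five.

Classify the offsets $u\in B_\Delta^\ell$ by the following data:

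- the class of each $u_b$ in Lemma 14 for the input subspaces, with $\gamma=\alpha$;
- the class of each $u_b$ in Lemma 14 for the anchor subspaces, with $\gamma=\alpha/T$;
- the numbers $\langle u_b,u_b\rangle$ and $\langle u_b,u_{b+1}\rangle$, rounded down to multiples of $\alpha\Delta^2/T$.

The logarithm of the number of classes is $O\big(\ell\alpha^{-2}(\log(sm)+T^2\log(k\ell))\big)$. Let $U$ contain one offset from each class, and let $u'$ be the one in the class of $u$.

Let $i$ satisfy (1), and write $r=r_i$. If $\Delta\le\alpha r$, then $\mathrm d_{\mathcal F}(c,c')\le2\alpha r$ and we are done. So assume $\mathrm d_{\mathcal F}(p_i,c)\ge\Delta/2$. Let $D_0\le D_1$ be the two numbers $\mathrm d_{\mathcal F}(p_i,c)$ and $\mathrm d_{\mathcal F}(p_i,c')$ in sorted order. Then $D_1\ge\Delta/2$. If $D_0\ge Tr$, both profile entries equal $Tr$, so assume $D_0<Tr$.

Write $c(\tau)=x(\tau)+u(\tau)$ and $c'(\tau)=x(\tau)+u'(\tau)$, where $x=F(\lambda,0)$ and the offsets are interpolated linearly. Take a matching that attains $D_0$ and use it for both curves. For a matched pair of parameters $(\sigma,\tau)$, put $y=p_i(\sigma)-x(\tau)$. Then $\|y\|\le D_0+\Delta\le3Tr$.

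Choose a point $z$ on $a_i$ within distance $r$ of $p_i(\sigma)$, and split $y$ into
$$y_1=p_i(\sigma)-z,\qquad y_2=z-x(\tau).$$
The vector $y_1$ lies in an input subspace and has norm at most $r$. The vector $y_2$ lies in an anchor subspace and has norm at most $4Tr$.

The difference $u(\tau)-u'(\tau)$ is a convex combination of two differences $u_b-u_b'$. Likewise, $\|u(\tau)\|^2$ is a convex combination of the inner products that we rounded. Therefore
$$\Big|\,\|y-u(\tau)\|^2-\|y-u'(\tau)\|^2\Big|\le2\alpha\Delta r+2\frac{\alpha\Delta}{T}\cdot4Tr+\frac{\alpha\Delta^2}{T}\le12\alpha\Delta r.$$
This holds for all matched pairs, so $D_1^2\le D_0^2+12\alpha\Delta r$. Hence $D_1-D_0\le12\alpha\Delta r/D_1\le24\alpha r$. ∎

It remains to choose a frame and a scale that serve all indices at once.

*Proof of Theorem 13.* The curves $c$ with $\varphi_c(i)=Tr_i$ for all $i$ form one class. For any other $c$, put
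$$\rho=\min\{r_i:\mathrm d_{\mathcal F}(p_i,c)<Tr_i\},\qquad S=\{i:r_i\ge\rho\}.$$
For $i\notin S$ we have $\varphi_c(i)=Tr_i$. Let $i^*\in S$ minimize $\mathrm d_{\mathcal F}(p_i,c)$, and let $\delta<T\rho$ be the minimum. Let $\Delta$ be the smallest number $2^j\alpha\rho\ge\delta$ with $j\ge0$ an integer. Then $\Delta\le\max\{\alpha\rho,2\delta\}$, so (1) holds for every $i\in S$.

By Observation 9, $c=F(\lambda,u)$ for a frame of edges of $p_{i^*}$ and some $u\in B_\Delta^\ell$. Let $u'$ be given by Lemma 15, and put $c'=F(\lambda,u')$. We classify $c$ by

- the pair $(\rho,\Delta)$, which has $O(s\log(2T/\alpha))$ possible values;
- the frame $F$, which has at most $(sm)^\ell$ possible values;
- the offset $u'$, which has $2^{O(\ell H(\alpha,T))}$ possible values;
- the outcomes of the tests $\mathrm d_{\mathcal F}(p_i,c')\le j\alpha r_i$ for all $i$ and all integers $1\le j\le T/\alpha$, which have $(smT/\alpha)^{O(\ell)}$ possible values by Lemma 11.

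Two curves in one class have equal profile entries outside $S$. For $i\in S$, the entries of their rounded curves differ by at most $\alpha r_i$. By Lemma 15 their own entries differ by at most $49\alpha r_i$. Replacing $\alpha$ by $\alpha/49$ changes $H$ by a constant factor and proves the theorem. ∎

## 4 Lower bounds for the coreset size

In both constructions we exhibit two solutions whose difference in cost is badly misjudged by any small weighted subset.

### 4.1 Lower bound of $\Omega(k\ell\varepsilon^{-2}\log m)$

We combine the zigzags that make the doubling dimension unbounded [15, 17] with an anti-concentration argument in the spirit of the lower bound for finite metrics [13].

Fix an integer $G$, and call $5,10,\dots,5G$ the *sites*. For a set $Z$ of sites and $\rho\in\{1,2\}$, let $W_\rho(Z)$ be the curve on the line that runs from $0$ to $5G+5$ and performs the loop $z\to z+\rho\to z-\rho\to z$ at each $z\in Z$. It has $2|Z|+2$ vertices.

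**Lemma 16.** Let $Z'\ne\emptyset$. Then $\mathrm d_{\mathcal F}(W_1(Z),W_2(Z'))$ equals $1$ if $Z'\subseteq Z$, and $2$ otherwise.

*Proof.* Move along both curves in step. Perform loops at a common site simultaneously, and let a curve wait while only the other one loops. This proves both upper bounds.

Let $D$ be the distance and $z\in Z'$. The curve $W_1(Z)$ must visit a point at least $z+2-D$ and afterwards a point at most $z-2+D$. It never falls back by more than $2$, so $D\ge1$. If $z\notin Z$, it never passes from above $z$ to below $z$, so $D\ge2$. ∎

The next lemma is a weak form of known results on random polytopes [21]. We include a short proof.

**Lemma 17.** Let $h,n\ge1$ be integers and $N=2hn$. There is a set $\Sigma\subset\{-1,1\}^N$ with $\Sigma=-\Sigma$ and $|\Sigma|=O(32^hn)$ such that the following holds. For every $\omega\in\mathbb R^N$ with at least $N/2$ coordinates equal to $-1$, some $\sigma\in\Sigma$ has $\langle\omega,\sigma\rangle\ge h\sqrt n/2$. Moreover, any two coordinates differ in some $\sigma\in\Sigma$.

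*Proof.* Fix $\omega$ and choose $h$ disjoint groups of $n$ coordinates equal to $-1$. For a uniformly random $\sigma$, the contribution $X$ of one group to $\langle\omega,\sigma\rangle$ has $\mathbb EX^2=n$ and $\mathbb EX^4\le3n^2$. By the Paley–Zygmund inequality and symmetry, $\Pr[X\ge\sqrt n/2]\ge3/32>1/16$. The remaining coordinates contribute a non-negative amount with probability at least $1/2$. So the halfspace $\langle\omega,\sigma\rangle\ge h\sqrt n/2$ contains more than a fraction $\eta=16^{-h}/2$ of the cube.

Halfspaces in $\mathbb R^N$ have VC dimension $N+1$. By the $\varepsilon$-net theorem [5], some set of $O(N\eta^{-1}\log\eta^{-1})=O(32^hn)$ sign vectors meets every halfspace that contains more than this fraction. Add the $N$ vectors with a single entry $+1$, and close the set under negation. ∎

*Proof of Theorem 5.* Put $L=\lfloor\ell/2\rfloor-1$ and $n=\lfloor(33\varepsilon)^{-2}\rfloor$. For large $c_0$ we can choose $h\ge1$ with $h=\Omega(\log(m\varepsilon^2/\ell))$ such that the set of Lemma 17 satisfies $\ell|\Sigma|\le m$. Assign a distinct site $z(b,\sigma)$ to each $b\in[L]$ and $\sigma\in\Sigma$, so that $G=L|\Sigma|$.

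For $b\in[L]$ and $i\in[N]$, let $Z_{b,i}$ consist of all sites except the $z(b,\sigma)$ with $\sigma_i=-1$. These sets are distinct. For $j\in[k]$, let $p_{j,b,i}$ be $W_1(Z_{b,i})$ translated by $10j$. It has at most $2L|\Sigma|+2\le m$ vertices. Let $P$ consist of all these curves. It splits into $K=kL$ groups $(j,b)$ of $N$ curves each.

A choice of vectors $\sigma^{j,b}\in\Sigma$ defines a solution, whose $j$-th centre is $W_2(\{z(b,\sigma^{j,b}):b\in[L]\})$ translated by $10j$. This centre has $2L+2\le\ell$ vertices. By Lemma 16, its distance to $p_{j,b,i}$ is $(3-\sigma^{j,b}_i)/2$. All other centres are at distance at least $10$, as the starting points show. In particular, the solution costs at most $2KN$.

Suppose that an $\varepsilon$-coreset has at most $KN/4$ curves. Give weight zero to the other curves, and put $\omega^{j,b}_i=w(p_{j,b,i})-1$. In at least $K/2$ groups, at least $N/2$ coordinates of $\omega^{j,b}$ equal $-1$. For these groups choose $\sigma^{j,b}$ by Lemma 17. For the others choose it so that $\langle\omega^{j,b},\sigma^{j,b}\rangle\ge0$.

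Compare the signed errors of the coreset on the solutions defined by $(-\sigma^{j,b})$ and by $(\sigma^{j,b})$. Their difference is
$$\sum_{j,b}\langle\omega^{j,b},\sigma^{j,b}\rangle\ge Kh\sqrt n/4.$$
Each error is at most $2\varepsilon KN=4\varepsilon Khn$ in absolute value. Hence $\sqrt n\ge1/(32\varepsilon)$, contrary to the choice of $n$. So every coreset has more than $KN/4=\Omega(k\ell\varepsilon^{-2}h)$ curves. ∎

### 4.2 Lower bound of $\Omega(k\ell\varepsilon^{-3})$

This construction follows the idea behind the Euclidean bound of Huang, Li and Wu [19]: a few clusters are served from far away by shared centres. We run it independently at each of the $\ell$ vertices.

Fix distinct unit vectors $\nu_1,\dots,\nu_\ell\in\mathbb R^2$ and a number $\Lambda$. For $y\in(\mathbb R^{d-2})^\ell$, the *outer curve* of $y$ has vertices $((\Lambda+1)\nu_b,y_b)$, and the *inner curve* has vertices $(\Lambda\nu_b,y_b)$.

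**Lemma 18.** Let $Y\subset\mathbb R^{d-2}$ be bounded and let $\Lambda$ be sufficiently large. For $y,y'\in Y^\ell$, the outer curve $p$ of $y$ and the inner curve $c$ of $y'$ satisfy $\mathrm d_{\mathcal F}(p,c)^2=1+\max_b\|y_b-y'_b\|^2$.

*Proof.* The upper bound is Observation 3. For $b'\ne b$ and large $\Lambda$,
$$\langle p(b)-c(b),\,c(b')-c(b)\rangle=\Lambda(\langle\nu_b,\nu_{b'}\rangle-1)+\langle y_b-y'_b,\,y'_{b'}-y'_b\rangle\le0.$$
So $c(b)$ is the point of the convex hull of $c$ that is closest to $p(b)$. This gives the lower bound. ∎

*Proof of Theorem 6.* Put $t=\lfloor1/(60\varepsilon)\rfloor\ge2$. Choose orthonormal vectors $f_j,f'_j,e_g\in\mathbb R^{d-2}$ for $j,g\in[t^3]$. For $b\in[\ell]$, let $p_{j,b,g}$ be the outer curve with
$$y_b=2tf_j+2e_g,\qquad y_{b'}=(2t-3)f_j\quad(b'\ne b).$$
Let $P$ consist of $K=\lfloor k/(2t^3)\rfloor\ge1$ translated copies of these $\ell t^6$ curves. Place the copies so far apart that they do not interact in the solutions below.

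Suppose that an $\varepsilon$-coreset $\Omega$ has at most $K\ell t^6/2$ curves. In each copy, let $J$ consist of the $t^2$ indices $j$ with the fewest curves in $\Omega$. Call the curves with $j\in J$ *exposed*. There are $K\ell t^5$ exposed curves, and at most half of them lie in $\Omega$.

For a set $X$ of exposed curves, we define a solution $C_X$ with at most $2t^3$ inner curves per copy.

- For $j\notin J$, the centre $a_j$ has $y_b=(2t-3)f_j$ for all $b$.
- For $g\in[t^3]$, the centre $c_g$ has $y_b=te_g+\sum_{j\in J}v_{j,b,g}$. Here $v_{j,b,g}=f_j$ if $p_{j,b,g}\in X$, and $v_{j,b,g}=f'_j$ otherwise. Note that $\|y_b\|^2=2t^2$.

A curve $p_{j,b,g}$ that is not exposed has distance $\sqrt{14}$ to $a_j$ and distance at least $2t\ge4$ to every $c_{g'}$. Its cost is thus at most $4$ and does not depend on $X$.

Let $p=p_{j,b,g}$ be exposed. Put $\chi=1$ if $p\in X$ and $\chi=0$ otherwise, and put $B=6t^2-4t+5\le6t^2$. The squared distances between corresponding vertices are as follows.

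| Centre | Vertex | Squared distance |
|---|---|---|
| $c_g$ | $b$ | $B-4t\chi$ |
| $c_g$ | $b'\ne b$ | at most $6t^2-12t+10\le B-4t$ |
| $c_{g'}$ with $g'\ne g$ | $b$ | at least $B$ |
| $a_{j'}$ | $b$ | $8t^2-12t+14\ge B$ |

By Lemma 18, $\mathrm d_{\mathcal F}(p,C_X)=\sqrt{B-4t\chi}\le3t$. Hence $\operatorname{cost}(P,C_X)\le7K\ell t^6$ for every $X$.

Now let $X$ be the set of exposed curves outside $\Omega$. The coreset assigns the same cost to $C_X$ and $C_\emptyset$. Their true costs differ by
$$|X|\big(\sqrt B-\sqrt{B-4t}\big)\ge|X|/2\ge K\ell t^5/4.$$
So $K\ell t^5/4\le14\varepsilon K\ell t^6$, that is, $t\ge1/(56\varepsilon)$. This contradicts the choice of $t$. Hence $|\Omega|>K\ell t^6/2=\Omega(k\ell\varepsilon^{-3})$. ∎

## 5 Coresets

We use sensitivity sampling [20]. The analysis by chaining, with points grouped by their relative distance to the solution, follows the approach of [3, 13, 19]. The new ingredient is Theorem 13.

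Let $A$ be a solution with $R:=\operatorname{cost}(P,A)\le\kappa\operatorname{cost}(P,C)$ for all solutions $C$, where $\kappa$ is a constant. Assign each $p\in P$ to a nearest centre $a(p)\in A$, and put $r(p)=\mathrm d_{\mathcal F}(p,a(p))$. Let $P_a$ be the cluster of $a$, and discard centres with empty clusters. If $R=0$, one curve from each cluster, with weight $|P_a|$, is an exact coreset. So assume $R>0$.

Draw $p_1,\dots,p_s$ independently from the distribution
$$\pi(p)=\frac{r(p)}{2R}+\frac1{2|A|\,|P_{a(p)}|},$$
and give $p_i$ the weight $w_i=1/(s\pi(p_i))$. Weights of repeated curves are added. Writing $r_i=r(p_i)$, we have
$$w_ir_i\le2R/s.\tag{2}$$

**Cluster weights.** Put
$$Z=\max_{a\in A}\Big|\frac1{|P_a|}\sum_{i:\,p_i\in P_a}w_i-1\Big|.$$
Each normalized sum consists of $s$ independent terms in $[0,2k/s]$ and has mean $1$. We will have $s\ge k\varepsilon^{-2}\log(2k)$. Bernstein's inequality with a union bound over $A$ [6] then gives $\mathbb EZ=O(\varepsilon)$.

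**Splitting the cost.** For a solution $C$, put
$$\bar d_C(p)=\mathrm d_{\mathcal F}(a(p),C),\qquad g_C(p)=\mathrm d_{\mathcal F}(p,C)-\bar d_C(p),\qquad M(C)=R+\sum_{p\in P}\bar d_C(p).$$
By the triangle inequality, $|g_C(p)|\le r(p)$ and $R\le M(C)\le(2\kappa+1)\operatorname{cost}(P,C)$. Since $\bar d_C$ is constant on each cluster,
$$\Big|\sum_iw_i\bar d_C(p_i)-\sum_{p\in P}\bar d_C(p)\Big|\le Z\,M(C).\tag{3}$$

**Types.** Put $J=\lceil\log(1/\varepsilon)\rceil$. A curve $p$ with $r(p)>0$ has *type* $0$ for $C$ if $\bar d_C(p)\le r(p)$. It has type $j\in\{1,\dots,J\}$ if $2^{j-1}r(p)<\bar d_C(p)\le2^jr(p)$. Every curve without a type satisfies $|g_C(p)|\le\varepsilon\bar d_C(p)$.

Let $g^j_C$ equal $g_C$ on the curves of type $j$ and zero elsewhere. Let $I_j(C)$ be the set of indices $i$ for which $p_i$ has type $j$. Using (2) for $j=0$ and (3) for $j\ge1$, we obtain
$$\sum_{i\in I_j(C)}w_ir_i\le2^{1-j}(1+Z)\,M(C).\tag{4}$$

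**Lemma 19.** Fix the sample, a type $j$ and $0<\alpha\le1$. The solutions can be partitioned into $2^{O(k\ell H(\alpha,2^j+1))}$ classes such that any two solutions $C,C'$ in one class satisfy $I_j(C)=I_j(C')$ and $|g^j_C(p_i)-g^j_{C'}(p_i)|\le\alpha r_i$ for all $i$.

*Proof.* Put $T=2^j+1$, and list each solution as a $k$-tuple of centres, repeating centres if necessary. We classify $C$ by three pieces of data.

First, record $I=I_j(C)$. Within each cluster, $I$ consists of the indices whose $r_i$ lies in some interval. So there are at most $(s+1)^{2k}$ possibilities.

Second, for each cluster that meets $I$, let $r$ be the smallest $r_i$ with $i\in I$ in that cluster. The value of $\bar d_C$ on the cluster is at most $2^jr$. Record it rounded down to a multiple of $\alpha r/2$. There are $O(T/\alpha)^k$ possibilities.

Third, record the class of each centre in Theorem 13, applied with precision $\alpha/2$ to the sampled curves with $r_i>0$ and to $a_i=a(p_i)$.

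For $i\in I$ we have $\mathrm d_{\mathcal F}(p_i,C)\le Tr_i$, and hence $\mathrm d_{\mathcal F}(p_i,C)=\min_{c\in C}\varphi_c(i)$. So within a class, both $\mathrm d_{\mathcal F}(p_i,C)$ and $\bar d_C(p_i)$ vary by at most $\alpha r_i/2$. ∎

For an integer $h\ge0$, let $\mathcal C_h$ be the set of solutions with $2^hR\le M(C)<2^{h+1}R$. Put
$$Y_{j,h}=\frac1{2^hR}\ \sup_{C\in\mathcal C_h}\Big|\sum_iw_i\,g^j_C(p_i)-\sum_{p\in P}g^j_C(p)\Big|,$$
where the supremum over the empty set is zero.

**Lemma 20.** For all $j$ and $h$,
$$\mathbb EY_{j,h}=O\Bigg(2^{-h}\varepsilon^2+2^{-h/2}\sum_{q=0}^{2J}2^{-q}\sqrt{\frac{k\ell\,H(2^{-q},2^j+1)}{2^js}}\Bigg).$$

*Proof.* Let $v_C\in\mathbb R^s$ have entries $w_ig^j_C(p_i)$, and let $\xi$ be a vector of independent uniform signs. By symmetrization [6],
$$2^hR\cdot\mathbb EY_{j,h}\le2\,\mathbb E\sup_{C\in\mathcal C_h}|\langle\xi,v_C\rangle|.$$
Fix the sample. By (2) and (4), every $C\in\mathcal C_h$ satisfies
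$$\sum_{i\in I_j(C)}(w_ir_i)^2\le\beta^2:=\frac{8(1+Z)\,2^hR^2}{2^js}.$$

For each $q=0,\dots,2J$, choose a representative of every class in Lemma 19 with $\alpha=2^{-q}$. Let $v^q_C$ be the vector of the representative of $C$, and put $v_C^{-1}=0$. Then
$$v_C=\sum_{q=0}^{2J}\big(v^q_C-v^{q-1}_C\big)+\big(v_C-v^{2J}_C\big).$$
By (2), the last term has $\ell_1$-norm at most $2^{-2J}\cdot2R\le2\varepsilon^2R$.

The $q$-th difference is supported on $I_j(C)$, and its $i$-th entry is at most $3\cdot2^{-q}w_ir_i$ in absolute value. Its Euclidean norm is therefore at most $3\cdot2^{-q}\beta$. As $C$ varies, it takes $2^{O(k\ell H(2^{-q},2^j+1))}$ values.

For any $N$ vectors $v$ of norm at most $\beta'$, we have $\mathbb E_\xi\max_v|\langle\xi,v\rangle|\le\beta'\sqrt{2\ln(2N)}$ [6]. Apply this for each $q$ and sum. Then take the expectation over the sample, using $\mathbb E\sqrt{1+Z}=O(1)$. ∎

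*Proof of Theorem 4.* By (3), the curves without a type contribute at most $\varepsilon(2+Z)M(C)$ to the error in $g_C$. So every solution $C$ satisfies
$$\frac{\big|\sum_iw_i\,\mathrm d_{\mathcal F}(p_i,C)-\operatorname{cost}(P,C)\big|}{M(C)}\le Z+\varepsilon(2+Z)+\sum_{j=0}^J\sum_{h\ge0}Y_{j,h}.$$
The right-hand side does not depend on $C$. Summing Lemma 20 over $h$ shows that its expectation is $O(\varepsilon+E)$, where
$$E=\sum_{j=0}^J\sum_{q=0}^{2J}2^{-q}\sqrt{\frac{k\ell\,H(2^{-q},2^j+1)}{2^js}}.$$

The first term of the minimum in $H$ gives $H=O(\log(sm)+d\log(1/\varepsilon))$ for all these $j$ and $q$. Both sums are then geometric, and
$$E=O\Big(\sqrt{k\ell\,\big(\log(sm)+d\log(1/\varepsilon)\big)/s}\Big).$$

The second term gives $H=O\big(4^q(4^j\log(k\ell)+\log(sm/\varepsilon))\big)$. Each summand is then
$$O\Big(\sqrt{k\ell\,\big(2^j\log(k\ell)+2^{-j}\log(sm/\varepsilon)\big)/s}\Big).$$
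There are $2J+1$ values of $q$, and the sums over $j$ are geometric with $2^J\le2/\varepsilon$. Thus
$$E=O\Big(\log(1/\varepsilon)\sqrt{k\ell\,\big(\varepsilon^{-1}\log(k\ell)+\log(sm/\varepsilon)\big)/s}\Big).$$

Let $s$ be the size claimed in the theorem. For the first term of its minimum, $\log(sm)=O(\log(km)+d\log(1/\varepsilon))$. For the second, $\log(sm/\varepsilon)=O(\log m+\varepsilon^{-1}\log(k\ell))$. In either case $E=O(\varepsilon)$, and we may take $s\ge k\varepsilon^{-2}\log(2k)$.

By Markov's inequality, with probability at least $9/10$ the error is $O(\varepsilon)M(C)=O(\varepsilon)\operatorname{cost}(P,C)$ for all $C$ simultaneously. Scaling $\varepsilon$ by a constant completes the proof. ∎

*Proof of Corollary 7.* Since $m\ge(\ell/\varepsilon)^3$, we have $m\varepsilon^2/\ell\ge m^{1/3}$, which exceeds $c_0$ for small $\varepsilon$. Theorem 5 thus gives $\Omega(k\ell\varepsilon^{-2}\log m)$ in every dimension. For fixed $d$ and $m\ge k$, the first bound of Theorem 4 matches it. For $k,d\ge\varepsilon^{-3}$, take the larger of the lower bounds in Theorems 5 and 6, and compare it with the second bound of Theorem 4. ∎

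## 6 Generalization to the discrete Fréchet distance

The discrete Fréchet distance is defined like the continuous one, except that the matching is a monotone coupling of the two vertex sequences.

**Corollary 21.** Theorems 4 and 6 also hold for the discrete Fréchet distance.

*Proof.* Section 5 uses only the triangle inequality and Theorem 13. In the discrete case, each vertex of a centre is close to a vertex of $p_{i^*}$. So frames consist of single points, there are no positions, and Lemma 11 is not needed. The proof of Lemma 15 is unchanged, with an optimal coupling as the matching and with $z$ a vertex of $a_i$. This proves Theorem 13 and hence Theorem 4.

In Lemma 18, the discrete distance is at least the continuous distance and at most the largest distance between corresponding vertices. These two values agree, so the proof of Theorem 6 applies as well. ∎

## 7 Conclusion

For input curves of sufficiently large complexity, we determined the optimal coreset size for $(k,\ell)$-median under the continuous Fréchet distance, up to constants in fixed dimension and up to logarithmic factors when $k$ and $d$ are large. The two terms of the bound have separate causes. The term $\log m$ is forced by the freedom of a vertex to slide along an edge, which is also what makes the doubling dimension unbounded. The term $1/\varepsilon$ is the one already present for points in Euclidean space.

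Our bounds do not match for all parameters. Gaps remain for intermediate dimensions, for small $k$ in high dimension, and for $m$ close to $\ell$ in low dimension. The lower bounds concern weighted subsets of the input, and it would be interesting to extend them to summaries made of arbitrary curves. Theorem 13 does not refer to the objective function, so it may also be useful for $k$-means and for constrained clustering of curves.
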